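# Strong convergence and two-term asymptotics for the defocusing logarithmic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rescaled density of a solution of the defocusing logarithmic Schrödinger equation is known to converge weakly to a universal Gaussian, at rate $(\ln t)^{-1/2}$ in the Wasserstein distance $W_1$. We prove that the convergence is strong, in every dimension and for every nonzero $H^1$ datum of finite variance. The relative entropy is $O(1/\ln t)$, which gives the sharp rate $(\ln t)^{-1/2}$ in $L^1$ and in $W_2$. After recentering, the $L^1$ and $W_1$ errors are $O(1/\ln t)$. These bounds are uniform in the semiclassical parameter. We also obtain an expansion of the density in $L^1$ with remainder $o(1/\ln t)$.

## 1. Introduction

Let $d\ge1$ and $\lambda,\varepsilon>0$. Consider
$$
i\varepsilon\partial_tu+\frac{\varepsilon^2}{2}\Delta u=\lambda u\ln|u|^2,\qquad u(0)=u_0\in\Sigma\setminus\{0\},\tag{1.1}
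$$
where $\Sigma=\{f\in H^1(\mathbb R^d):xf\in L^2\}$. This problem has a unique global solution in $L^\infty_{\rm loc}(\mathbb R;\Sigma)$, and it conserves mass, momentum and energy [CG, Theorem 1.5], [F, Theorem 1.4].

Let $\tau$ solve $\ddot\tau=2\lambda/\tau$ with $\tau(0)=1$ and $\dot\tau(0)=0$. Then $\tau(t)\sim2t\sqrt{\lambda\ln t}$. Put
$$
\rho(t,y)=\frac{\tau^d|u(t,\tau y)|^2}{\|u_0\|_2^2},\qquad \Gamma(y)=\pi^{-d/2}e^{-|y|^2},\qquad \ell(t)=1+\ln\tau(t)\sim\ln t .
$$
The relative entropy and the rescaled kinetic energy are
$$
H(f)=\int f\ln\frac f\Gamma,\qquad K(t)=\frac{1}{2\lambda\|u_0\|_2^2}\Big\|\Big(\varepsilon\nabla-i\frac{\dot\tau}{\tau}x\Big)u(t)\Big\|_2^2 .
$$

### Previous results

Carles and Gallagher [CG, Theorem 1.7] proved, for $\varepsilon=1$, that $K$ and $H(\rho)$ are bounded and that $\rho(t)\to\Gamma$ weakly in $L^1$ and in $W_2$. They obtained entropy convergence and strong $L^1$ convergence for Gaussian data [CG, Corollary 1.11].

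Ferriere [F, Theorem 1.5 and Corollary 1.8] proved, uniformly in $\varepsilon$, that
$$
W_1(\rho(t),\Gamma)\lesssim(\ln t)^{-1/2},
$$
$$
W_{1+\delta}(\rho(t),\Gamma)+\|\rho(t)-\Gamma\|_{W^{-1+\delta,1}}\lesssim(\ln t)^{-(1-\delta)/2}\qquad(0<\delta<1).
$$
The second bound gives no decay at the endpoints $W_2$ and $L^1$. Convergence of the entropy, and strong convergence for general data, are left open in [F, Section 3.1].

To my knowledge these are still the best general results. They are the ones quoted in the 2026 account of Carles, Chauleur and Ferriere [CCF].

### New results

Define
$$
x_0=\int y\,\rho(0,y)\,dy,\qquad p=\frac{\varepsilon}{\|u_0\|_2^2}\operatorname{Im}\int\bar u_0\nabla u_0,\qquad m(t)=\frac{x_0+pt}{\tau(t)} .
$$
Thus $m(t)$ is the mean of $\rho(t)$. Set
$$
B=K(0)+H(\rho(0))+\varepsilon^2/\lambda .
$$
Throughout, $C$ depends only on $d$, and $C_B$ only on $d$ and an upper bound for $B$. We use the Zolotarev norm and its combination with the $L^1$ norm:
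$$
\zeta_2(f)=\sup\Big\{\int\psi f:\ \operatorname{Lip}(\nabla\psi)\le1\Big\},\qquad \|f\|_*=\max\{\|f\|_1,\zeta_2(f)\}.
$$

**Theorem 1 (uniform bounds).** For every $u_0\in\Sigma\setminus\{0\}$ and every $t\ge0$,
$$
H(\rho(t))\le\frac{CB}{\ell(t)},\qquad K(t)\le\frac{CB}{\ell(t)^2},\tag{1.2}
$$
$$
\|\rho(t)-\Gamma\|_1+W_2(\rho(t),\Gamma)\le C\sqrt{B/\ell(t)},\tag{1.3}
$$
$$
\|\rho(t)-\Gamma(\cdot-m(t))\|_*+W_1\big(\rho(t),\Gamma(\cdot-m(t))\big)\le\frac{C_B}{\ell(t)} .\tag{1.4}
$$

The hypotheses are those of [F, Theorem 1.5]. For fixed $\lambda$, the initial quantity on which the constants in [F] depend also bounds $B$; for the term $\varepsilon^2$, this is Heisenberg's inequality.

**Theorem 2 (asymptotics).** For every $u_0\in\Sigma\setminus\{0\}$ the limit
$$
Q=\lim_{t\to\infty}\ln t\int y\otimes y\,(\rho(t)-\Gamma)\,dy
$$
exists, and
$$
\rho(t)=\Gamma-\frac{p\cdot\nabla\Gamma}{2\sqrt{\lambda\ln t}}+\frac{Q:\nabla^2\Gamma}{2\ln t}+o\Big(\frac1{\ln t}\Big)\qquad\text{in }L^1(\mathbb R^d).\tag{1.5}
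$$
The trace of $Q$ is
$$
\operatorname{tr}Q=\frac12\Big(K(0)+\int\rho(0)\ln\rho(0)+\frac d2\ln(\pi e)\Big).\tag{1.6}
$$
Moreover, for $1\le k\le2$,
$$
\ln t\;H(\rho(t))\to\frac{|p|^2}{4\lambda},\qquad \ln t\;W_k^2(\rho(t),\Gamma)\to\frac{|p|^2}{4\lambda},\qquad(\ln t)^2K(t)\to\frac{|p|^2}{8\lambda}.\tag{1.7}
$$

The rates in (1.2) and (1.3) are therefore attained whenever $p\neq0$. The rate in (1.4) is attained whenever $p=0$ and $\operatorname{tr}Q\neq0$. An example is a real even datum multiplied by $e^{in|x|^2}$ with $n$ large.

The bounds survive the semiclassical limit. Under assumption (A1) of [F], $B$ stays bounded as $\varepsilon\to0$. Along a subsequence, the densities then converge in $W_1$, for each $t$, to the normalized density of a Wigner measure [F, Theorem 1.10 and Remark 1.11].

**Corollary 3.** Fix $\lambda$. Let $\rho_n$ come from solutions of (1.1) with parameters $\varepsilon_n$ and with $B$ bounded. Suppose that $\rho_n(t)\to\rho_*(t)$ in $W_1$, and let $m_*(t)$ be the mean of $\rho_*(t)$. Then
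$$
H(\rho_*(t))+\|\rho_*(t)-\Gamma(\cdot-m_*(t))\|_1+\Big|\int|y|^2\rho_*(t)-\frac d2\Big|\le\frac{C_B}{\ell(t)} .
$$

Convergence of this second moment was left open in [F, Remark 1.12].

### Method and credit

The main tool is a second-order differential inequality for the squared Wasserstein distance to an arbitrary fixed density (Proposition 6). It is an analogue of the evolution variational inequality for gradient flows [AGS].

Carrillo, Choi and Tse [CCT] differentiated $W_2^2$ twice along sufficiently regular damped Euler flows. Lu [L] paired the current with the Brenier map to prove entropy decay for Langevin dynamics. Testing a positive stress tensor against a Brenier map also underlies Serre's work [S].

Here the quantum stress has no sign and the velocity has no regularity. We remove both difficulties by a convolution at scale $\varepsilon$, at a cost bounded by the dissipated quantity $K$. A monotonicity formula then controls small scales at every time. Large scales are treated by duality with the Ornstein–Uhlenbeck semigroup, following the Fokker–Planck approach of [CG, F].

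## 2. Preliminaries

### Normalization and equations

If $u$ solves (1.1), so does $cu\,e^{-2i\lambda t(\ln c)/\varepsilon}$ for $c>0$. Replacing $(t,\varepsilon)$ by $(\sqrt\lambda\,t,\varepsilon/\sqrt\lambda)$ makes $\lambda=1$. This preserves $\tau,\rho,K,B$ and replaces $p$ by $p/\sqrt\lambda$. We therefore assume
$$
\|u_0\|_2=1,\qquad\lambda=1.
$$

The solution belongs to $C(\mathbb R;\Sigma)$. Indeed, it is continuous in $L^2$ and locally bounded in $\Sigma$, so $\int|u|^2\ln|u|^2$ is continuous. Energy conservation then gives continuity of $\|\nabla u\|_2$, and the first virial identity gives continuity of $\|xu\|_2$.

We recall the local conservation laws and their rescaled form from [F, Section 3.1]. The fields
$$
R=|u|^2,\qquad J=\varepsilon\operatorname{Im}(\bar u\nabla u),\qquad\Pi=\varepsilon^2\operatorname{Re}(\nabla u\otimes\nabla\bar u)
$$
satisfy, in distributions,
$$
\partial_tR+\operatorname{div}J=0,\qquad\partial_tJ+\operatorname{div}\Pi+\nabla R=\frac{\varepsilon^2}4\nabla\Delta R.\tag{2.1}
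$$

Use the time variable $s=\dot\tau/2$. Since $\dot\tau^2=4\ln\tau$, we have
$$
\tau=e^{s^2},\qquad\ell=1+s^2,\qquad\partial_s=\tau\partial_t .
$$
Rescaled quantities are regarded as functions of $s$, and a prime denotes $d/ds$. Write $u=\tau^{-d/2}v(s,x/\tau)e^{i\dot\tau|x|^2/(2\varepsilon\tau)}$ and put
$$
h=\varepsilon e^{-s^2},\qquad j=h\operatorname{Im}(\bar v\nabla v),\qquad S=h^2\operatorname{Re}(\nabla v\otimes\nabla\bar v).
$$
Then $\rho=|v|^2$, $S\ge0$, $|j|^2\le\rho\operatorname{tr}S$ and $\int\operatorname{tr}S=2K$. The equations become
$$
\partial_s\rho+\operatorname{div}j=0,\qquad\partial_sj+2sj+\operatorname{div}S+\nabla\rho+2y\rho=\frac{h^2}4\nabla\Delta\rho,\tag{2.2}
$$
and the energy $E=K+H(\rho)$ satisfies
$$
E'=-4sK.\tag{2.3}
$$

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. The functions $\langle y\rangle^2\rho$, $\langle y\rangle j$ and $S$ are continuous in time with values in $L^1$. A cutoff therefore justifies the test functions of quadratic growth used below.

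In particular, $M=\int y\otimes y\,(\rho-\Gamma)$ and $q=\int|y|^2\rho$ satisfy
$$
M''+2sM'+4M=2\int S,\qquad q''+2sq'+4q=2d+4K.\tag{2.4}
$$

Write $\operatorname{Ent}(f)=\int f\ln f$ and $I(f)=4\|\nabla\sqrt f\|_2^2$. Then
$$
H(f)=\operatorname{Ent}(f)+\int|y|^2f+\frac d2\ln\pi,\qquad\varepsilon^2I(R)=h^2I(\rho)\le8K.\tag{2.5}
$$

### Standard facts

All densities below are probability densities with finite second moment. We use the following results from [AGS, V].

**(a)** $H$ is weakly lower semicontinuous. Talagrand's inequality is $W_2^2(f,\Gamma)\le H(f)$. Pinsker's inequality is $\|f-g\|_1^2\le2\int f\ln(f/g)$.

**(b)** (Brenier, McCann; [V, Theorems 2.12 and 4.8].) The optimal map from $f$ to $g$ is the gradient of a convex function $\varphi$. It satisfies $f=g(\nabla\varphi)\det\nabla_{\rm ac}^2\varphi$, $f$-almost everywhere. Here $\nabla^2_{\rm ac}\varphi$ is the absolutely continuous part of the nonnegative matrix measure $\nabla^2\varphi$.

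**(c)** ([AGS, Theorem 8.3.1 and Proposition 8.1.8].) Let a weakly continuous curve of densities solve $\partial_tf+\operatorname{div}(fV)=0$, with $\int|V|^2f$ locally bounded in time. Its $W_2$-speed is at most $(\int|V|^2f)^{1/2}$. If $V$ is also $C^1$, then its flow from time $t_0$ is globally defined $f(t_0)$-almost everywhere and transports $f(t_0)$ to $f(t)$.

## 3. A second-order variational inequality

Let $G(z)=c_de^{-\langle z\rangle}$ have integral one, and put $\kappa=\int|z|^2G$. Direct differentiation gives
$$
|\nabla G|\le G,\qquad\Delta G\le G,\qquad|\nabla^kG|\le C_kG.\tag{3.1}
$$
For any kernel $g$, write $g_r=r^{-d}g(\cdot/r)$. Define
$$
\tilde R=R*G_\varepsilon,\qquad\tilde\rho=\rho*G_h,\qquad w=\frac{\varepsilon^2\Delta\tilde R}{4\tilde R}.
$$
Then $\tilde\rho(y)=\tau^d\tilde R(\tau y)$. The function $w$ is bounded, and $w\le1/4$.

**Lemma 4.** At every time,
$$
\int\tilde R\ln(1-w)\ge-CK,\qquad0\le\operatorname{Ent}(R)-\operatorname{Ent}(\tilde R)\le CK .
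$$

*Proof.* Put $R_r=R*G_r$. For a nonnegative kernel $g$, Cauchy–Schwarz inside the convolution gives
$$
\int\frac{(|\nabla R|*g_r)^2}{R_r}\le I(R)\int\frac{g^2}{G}.\tag{3.2}
$$
Since $|\Delta\tilde R|\le\varepsilon^{-1}|\nabla R|*G_\varepsilon$, it follows that $\int w^2\tilde R\le\varepsilon^2I(R)/16$. Also $\int w\tilde R=0$, and $\ln(1-w)\ge-w-w^2$ for $w\le1/2$. With (2.5), this proves the first inequality.

Jensen's inequality gives $\operatorname{Ent}(\tilde R)\le\operatorname{Ent}(R)$. For the remaining bound, put $G^\sharp=(1+\langle z\rangle)G$. Then $\nabla G^\sharp=-zG$, so $\partial_rG_r=r\Delta G^\sharp_r$.

For $r>0$ we have $|\nabla\ln R_r|\le1/r$, so $\ln R_r$ grows at most linearly. We may therefore differentiate the entropy and integrate by parts:
$$
-\frac d{dr}\operatorname{Ent}(R_r)=r\int\frac{\nabla R_r\cdot(\nabla R*G_r^\sharp)}{R_r}\le Cr\,I(R).
$$
The last step uses Cauchy–Schwarz and (3.2) for $G$ and $G^\sharp$.

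By (a), $\operatorname{Ent}(R)\le\liminf_{r\to0}\operatorname{Ent}(R_r)$. Integrating over $0<r<\varepsilon$ and using (2.5) finishes the proof. ∎

**Lemma 5.** Let $\mu$ be a compactly supported density of finite entropy. Let $\mathcal C(t)$ be the maximum of $\int x\cdot z\,d\pi$ over couplings $\pi$ of $\tilde R(t)$ and $\mu$. Then, in distributions,
$$
\tau\ddot{\mathcal C}\ge d+\operatorname{Ent}(\rho)-\operatorname{Ent}(\mu)-C_1K,\tag{3.3}
$$
where $C_1$ depends only on $d$.

*Proof.* **Step 1: a positive stress tensor.** Put $\tilde J=J*G_\varepsilon$, $\tilde\Pi=\Pi*G_\varepsilon$ and $V=\tilde J/\tilde R$. The smoothed fields solve (2.1) classically, and $V$ is $C^1$ in $(t,x)$. Hence
$$
\Xi:=\partial_tV+V\cdot\nabla V=-\frac{\operatorname{div}\Theta}{\tilde R},\qquad
\Theta=\tilde\Pi-\frac{\tilde J\otimes\tilde J}{\tilde R}+(1-w)\tilde R\,\mathrm{Id}.
$$
Since $(J\cdot\xi)^2\le R\,\xi\cdot\Pi\xi$ for every vector $\xi$, Cauchy–Schwarz gives
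$$
\Theta\ge(1-w)\tilde R\,\mathrm{Id}>0.
$$
It also gives $(|J|*G_\varepsilon)^2\le\tilde R\operatorname{tr}\tilde\Pi$. Together with (3.1), this implies
$$
|\Theta|+|\nabla\Theta|\le C_\varepsilon(\tilde R+\operatorname{tr}\tilde\Pi).
$$
The right side is continuous in time with values in $L^1$, and $\Theta,\nabla\Theta$ are pointwise continuous. By generalized dominated convergence, $\Theta\in C(\mathbb R;W^{1,1})$.

**Step 2: a lower support function.** Fix $t_0$. Let $\nabla\varphi$ be the optimal map from $\tilde R(t_0)$ to $\mu$. Since $\tilde R>0$ and $\mu$ has compact support, $\varphi$ is globally Lipschitz. Let $X_t$ be the flow of $V$ with $X_{t_0}=\mathrm{id}$, and define
$$
g(t)=\int X_t(x)\cdot\nabla\varphi(x)\,\tilde R(t_0,x)\,dx .
$$
By (c), $g\le\mathcal C$, with equality at $t_0$.

For almost every $x$, the acceleration $\ddot X_t=\Xi(t,X_t)$ is continuous in $t$. Its norm in $L^1(\tilde R(t_0)dx)$ equals $\|\operatorname{div}\Theta(t)\|_1$, which is continuous. By Scheffé's lemma, $\ddot X_t$ is continuous in that space. Thus $g\in C^2$, and at time $t_0$,
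$$
\ddot g=-\int\operatorname{div}\Theta\cdot\nabla\varphi\ \ge\int\Theta:\nabla_{\rm ac}^2\varphi\ \ge\int(1-w)\tilde R\operatorname{tr}\nabla^2_{\rm ac}\varphi .
$$
To justify the first inequality, multiply $\Theta$ by a nonnegative cutoff and integrate by parts. The singular part of $\nabla^2\varphi$ contributes a nonnegative term. Then remove the cutoff, using $\Theta\in W^{1,1}$, $\nabla\varphi\in L^\infty$ and Fatou's lemma.

Apply $\operatorname{tr}Z\ge d+\ln\det Z$ to $Z=\tau(1-w)\nabla^2_{\rm ac}\varphi$. By (b), at time $t_0$,
$$
\tau\ddot g\ge d+d\ln\tau+\operatorname{Ent}(\tilde R)-\operatorname{Ent}(\mu)+d\int\tilde R\ln(1-w).
$$
Since $\operatorname{Ent}(R)+d\ln\tau=\operatorname{Ent}(\rho)$, Lemma 4 shows that this is at least the right side of (3.3).

**Step 3: conclusion.** The right side of (3.3), divided by $\tau$, is continuous. Subtract a second primitive of it from $\mathcal C$. The resulting continuous function has, at every point, a $C^2$ lower support function with nonnegative second derivative at that point.

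Such a function is convex. Indeed, after adding $\eta t^2$ with $\eta>0$ and any affine function, it cannot have an interior maximum. This proves (3.3). ∎

We absorb the smoothing errors into the energy by setting
$$
\hat K=K+2\kappa s^2h^2,\qquad\hat H=H(\rho)+\kappa h^2,\qquad\hat E=\hat K+\hat H .
$$
Since $h'=-2sh$ and $\int|y|^2\tilde\rho=q+\kappa h^2$, identity (2.3) and Lemma 4 give
$$
\hat E'=-4s\hat K,\qquad\hat E(0)\le CB,\qquad H(\tilde\rho)\le\hat H,\qquad W_2^2(\rho,\tilde\rho)\le\kappa h^2.\tag{3.4}
$$

Take an optimal coupling of $\rho(s_1)$ and $\rho(s_2)$. Add $h(s_1)Z$ and $h(s_2)Z$ to its two components, where $Z$ is independent with law $G$. This gives
$$
W_2^2(\tilde\rho(s_1),\tilde\rho(s_2))\le W_2^2(\rho(s_1),\rho(s_2))+\kappa|h(s_1)-h(s_2)|^2 .
$$
Since $2\hat K=2K+\kappa(h')^2$, fact (c) and Minkowski's inequality yield
$$
W_2(\tilde\rho(s_1),\tilde\rho(s_2))\le\int_{s_1}^{s_2}\sqrt{2\hat K}\,ds\qquad(s_1\le s_2).\tag{3.5}
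$$

**Proposition 6.** There is $A=A(d)>0$ with the following property. For every density $\mu$ with $H(\mu)<\infty$, the function $D(s)=W_2^2(\tilde\rho(s),\mu)$ satisfies
$$
(D'+2sD)'+2\big(\hat E-H(\mu)\big)\le A\hat K\qquad\text{in }\mathcal D'(0,\infty).\tag{3.6}
$$

*Proof.* First suppose that $\mu$ has compact support. Write $\mathcal Pf=(f'+2sf)'$, $c=\mathcal C/\tau$ and $q_\mu=\int|y|^2\mu$. Then
$$
D=q+\kappa h^2+q_\mu-2c .
$$
By direct computation and (2.4),
$$
\mathcal Pc=\tau\ddot{\mathcal C},\qquad\mathcal Pq=2d+4K-2q,\qquad\mathcal P(h^2)=(8s^2-2)h^2,\qquad\mathcal Pq_\mu=2q_\mu .
$$
Lemma 5 and (2.5) therefore give
$$
\mathcal PD\le4\hat K+2C_1K-2\big(\hat H-H(\mu)\big).
$$
This implies (3.6) with $A=6+2C_1$.

For general $\mu$, use its normalized restrictions to large balls. They converge to $\mu$ in $W_2$, and their relative entropies converge to $H(\mu)$. So (3.6) passes to the limit. ∎

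By (3.5), $D$ is locally Lipschitz on $[0,\infty)$. By (3.6), $D'$ is locally of bounded variation.

## 4. Entropy decay

Take $\mu=\Gamma$ in Proposition 6. Talagrand's inequality and (3.4) give $0\le D\le\hat E$. Hence
$$
N(s)=\int_0^s2r\big(\hat E(r)-D(r)\big)\,dr
$$
is nonnegative and nondecreasing. Multiplying (3.6) by $s$ and using $\hat E'=-4s\hat K$, we obtain
$$
\Big(sD'+(2s^2-1)D+\frac A4\hat E+N\Big)'\le0 .
$$
Put $B_1=A\hat E(0)/4\le CB$. The expression in parentheses tends to $B_1-D(0)$ as $s\to0$. Therefore, almost everywhere,
$$
\Big(\frac{e^{s^2}}sD\Big)'\le\frac{e^{s^2}}{s^2}\big(B_1-N(s)\big).\tag{4.1}
$$

If $N$ ever exceeded $B_1$, then (4.1) would force $D$ to become negative. So $N\le B_1$.

Next, integrate (4.1) from $1$. Since $D(1)\le CB$ and $\int_1^se^{r^2}r^{-2}dr\le Ce^{s^2}s^{-3}$, we get $D(s)\le CBs^{-2}$ for $s\ge1$.

Finally, $\hat E$ is nonincreasing, so
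$$
\frac34s^2\hat E(s)\le N(s)-N(s/2)+\int_{s/2}^s2rD(r)\,dr.\tag{4.2}
$$
The right side is at most $CB$ for $s\ge2$. Hence
$$
\hat E(s)\le\frac{CB}{1+s^2}\qquad(s\ge0).\tag{4.3}
$$
This proves the entropy bound in (1.2). By (a), it also proves (1.3) and shows that $q\le C_B$.

Since $N$ has a finite limit, (4.2) and (3.4) also give an implication that we use later:
$$
W_2(\rho(s),\Gamma)=o(s^{-1})\quad\Longrightarrow\quad\hat E(s)=o(s^{-2}).\tag{4.4}
$$

## 5. Kinetic energy and small scales

We now use the freedom to choose $\mu$ in Proposition 6.

**Proposition 7.** For every $b\ge2$ and every density $\mu$ with $H(\mu)<\infty$,
$$
\hat E(b)-H(\mu)\le Cb^2W_2^2(\tilde\rho(b),\mu)+Cb^{-2}\hat E(b/2).\tag{5.1}
$$

*Proof.* For $b/2\le r\le b$ put $e(r)=\hat E(r)-\hat E(b)$. By (3.4), (3.5) and Cauchy–Schwarz,
$$
\int_r^b\hat K\le\frac{e(r)}{4r},\qquad2r\,W_2^2(\tilde\rho(r),\tilde\rho(b))\le(b-r)e(r).\tag{5.2}
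$$

**Step 1: a monotonicity formula.** Apply (3.6) with reference density $\tilde\rho(b)$. Then $D(r)=O((b-r)^2)$, so $D(b)=D'(b^-)=0$. Also $\hat E(r)-H(\tilde\rho(b))\ge e(r)$.

Let $b/2\le s<b$. Multiply (3.6) by $r-s$ and integrate over $r\in(s,b)$:
$$
D(s)+2\int_s^b(r-s)e(r)\,dr\le\int_s^b2rD(r)\,dr+A\int_s^b\Big(\int_r^b\hat K\Big)dr .
$$
Dropping $D(s)$ and using (5.2), we find
$$
2\int_s^b(r-s)e(r)\,dr\le\int_s^b\Big(b-r+\frac A{2b}\Big)e(r)\,dr.\tag{5.3}
$$

For $0\le x\le b/2$ define
$$
F(x)=\int_{b-x}^b(r-b+x)e(r)\,dr .
$$
Then $F'(x)=\int_{b-x}^be$ and $\int_{b-x}^b(b-r)e(r)\,dr=xF'-F$. So (5.3) says that
$$
3F\le\Big(x+\frac A{2b}\Big)F' .
$$
In other words, $F(x)\,(x+A/(2b))^{-3}$ is nondecreasing.

Compare $x=2/b$ with $x=b/2$. Since $e$ is nonnegative and nonincreasing,
$$
\frac{e(b-1/b)}{2b^2}\le F(2/b)\le Cb^{-6}F(b/2)\le Cb^{-4}\hat E(b/2).
$$
Thus
$$
e(b-1/b)\le Cb^{-2}\hat E(b/2).\tag{5.4}
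$$

**Step 2: a general reference density.** Now let $D=W_2^2(\tilde\rho,\mu)$. Choose a smooth $\chi\ge0$ supported in $(b-1/b,b)$, with $\int\chi=1$ and $|\chi^{(k)}|\le Cb^{k+1}$ for $k\le2$. Testing (3.6) against $\chi$ gives
$$
2\big(\hat E(b)-H(\mu)\big)\le Cb^2\sup_{[b-1/b,\,b]}D+Cb\int_{b-1/b}^b\hat K .
$$
By (5.2), the last term is at most $Ce(b-1/b)$. By (5.2) and the triangle inequality,
$$
\sup_{[b-1/b,\,b]}D\le2W_2^2(\tilde\rho(b),\mu)+Cb^{-2}e(b-1/b).
$$
Now (5.4) gives (5.1). ∎

Taking $\mu=\tilde\rho(b)$ in (5.1) yields
$$
\hat K(b)\le Cb^{-2}\hat E(b/2)\le CBb^{-4}\qquad(b\ge2).\tag{5.5}
$$
Since $\hat K\le CB$ at all times, this completes the proof of (1.2).

### The Ornstein–Uhlenbeck semigroup

For $0<a\le1$ set
$$
U_a\psi(y)=\int\psi\big(ay+\sqrt{1-a^2}\,z\big)\Gamma(z)\,dz,\qquad P_af=\Gamma\,U_a(f/\Gamma).
$$
The operators $U_a$ are symmetric with respect to $\Gamma\,dy$, so $\int\psi\,P_af=\int f\,U_a\psi$. They satisfy
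$$
U_aU_{\alpha}=U_{a\alpha},\qquad\nabla U_a=aU_a\nabla,\qquad2a\,\partial_aU_a=-LU_a,\qquad L=\Delta-2y\cdot\nabla .
$$

**Lemma 8.** Let $H(f)<\infty$ and $1/2\le a<1$. Put $\delta=H(f)-H(P_af)$. Then
$$
W_2^2(f,P_af)\le(1-a)\delta,\qquad\|f-P_af\|_1^2\le2\delta .
$$

*Proof.* The curve $f_\theta=P_{e^{-2\theta}}f$ solves the continuity equation with velocity $-\nabla\ln(f_\theta/\Gamma)$. By de Bruijn's identity, the squared $L^2(f_\theta)$ norm of this velocity is $-\frac d{d\theta}H(f_\theta)$. Fact (c) and Cauchy–Schwarz give
$$
W_2^2(f,P_af)\le\tfrac12\ln(1/a)\,\delta\le(1-a)\delta .
$$

Put $g=f/\Gamma$. For $0<\alpha<1$, the density $P_\alpha f$ is bounded above, and bounded below by a Gaussian. So $\ln U_\alpha g$ has at most quadratic growth. Jensen's inequality gives
$$
\int f\ln U_ag\ge\int f\,U_{\sqrt a}\big(\ln U_{\sqrt a}\,g\big)=H(P_{\sqrt a}f)\ge H(P_af).
$$
Hence $\int f\ln(f/P_af)\le\delta$, and Pinsker's inequality applies. ∎

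**Lemma 9.** There is $c_0=c_0(d)\in(0,1]$ such that, with $a_b=1-c_0b^{-2}$,
$$
\|\rho(b)-P_{a_b}\rho(b)\|_1\le Cb^{-1}\hat E(b/2)^{1/2}\qquad(b\ge2).\tag{5.6}
$$

*Proof.* Take $\mu=P_{a_b}\rho(b)$ in (5.1), and put $\delta=H(\rho(b))-H(\mu)$. By (3.4) and Lemma 8,
$$
b^2W_2^2(\tilde\rho(b),\mu)\le2\kappa b^2h(b)^2+2c_0\delta\le\hat K(b)+2c_0\delta .
$$
With (5.5), this gives
$$
\delta\le Cc_0\delta+Cb^{-2}\hat E(b/2),
$$
where $C$ is independent of $c_0$. Choose $c_0$ small enough to absorb the first term. The second inequality of Lemma 8 then gives (5.6). ∎

## 6. Large scales

### Second moments

Multiplying the equation for $M$ in (2.4) by $s$ and integrating gives
$$
sM'+(2s^2-1)M=-M(0)+2\int_0^sr\int S(r,y)\,dy\,dr .
$$
By (2.3) and (4.3), $\int_0^\infty4rK\,dr=E(0)$. Since $S\ge0$, the right side converges as $s\to\infty$. Also $|M'|\le C\sqrt{qK}=O(s^{-2})$. Therefore
$$
s^2M(s)\to Q,\qquad2\operatorname{tr}Q=E(0)-\operatorname{tr}M(0).\tag{6.1}
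$$
This proves the existence of $Q$. By (2.5), it also proves (1.6).

### Reduction to centered solutions

By Galilean invariance,
$$
u^c(t,x)=u(t,x+x_0+pt)\,e^{-i(p\cdot x+|p|^2t/2)/\varepsilon}
$$
is also a solution. It is *centered*, meaning that $\int y\rho^c=\int j^c=0$ at all times. Direct computation gives
$$
\rho=\rho^c(\cdot-m),\qquad M=M^c+m\otimes m,\qquad H(\rho)=H(\rho^c)+|m|^2,\qquad K=K^c+\tfrac12|m'|^2.\tag{6.2}
$$
In particular, $B^c\le B$.

For the rest of this section the solution is centered. Put
$$
\omega(r)=\sup_{s\ge r}s^2\hat K(s)^{1/2}.
$$
By (5.5), $\omega\le C\sqrt B$.

**Proposition 10.** Let $b\ge2$, $1\le r\le b/2$ and $1/2\le a\le a_b$. Then
$$
\Big\|\frac{b^2}{a^2}\big(P_a\rho(b)-\Gamma\big)-\frac{r^2}2M(r):\nabla^2\Gamma\Big\|_*
\le C_B\,\omega(r)\Big(\frac1r+\frac1{b\sqrt{1-a}}\Big)+C\,T(r,b),\tag{6.3}
$$
where
$$
T(r,b)=r^2\int|y|^2\min\{1,r\langle y\rangle/b\}\,\big(\rho(r,y)+\Gamma(y)\big)\,dy .
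$$
For fixed $r$, $T(r,b)\to0$ as $b\to\infty$.

*Proof.* The last assertion is dominated convergence.

Let $\psi$ satisfy either $|\psi|\le1$ or $\operatorname{Lip}(\nabla\psi)\le1$. In both cases, differentiating the Gaussian kernel gives
$$
\|\nabla^kU_\alpha\psi\|_\infty\le C\alpha^2(1-\alpha)^{-k/2}\qquad(k=2,3,4,\quad0<\alpha<1).\tag{6.4}
$$
Set $\beta=b/a$. For $r\le s\le b$ define
$$
\psi_s=U_{s/\beta}\psi,\qquad\Lambda(s)=\int\psi_s\,\rho(s)+\frac1{2s}\int j(s)\cdot\nabla\psi_s .
$$

**Step 1: the variation of $\Lambda$.** We have $2s\,\partial_s\psi_s=-L\psi_s$ and $\nabla(L+2)\psi_s=\nabla\Delta\psi_s-2(\nabla^2\psi_s)y$. Therefore (2.2) gives
$$
\Lambda'=\frac1{2s}\int S:\nabla^2\psi_s-\frac{h^2}{8s}\int\rho\,\Delta^2\psi_s-\frac1{4s^2}\int j\cdot\big(\nabla\Delta\psi_s-2(\nabla^2\psi_s)y\big).
$$
Put $\nu=1-s/\beta$. Considering $s\le b/2$ and $s\ge b/2$ separately shows that $s^2\nu\ge c_0/4$. Also $\int\langle y\rangle|j|\le C_B\sqrt K$. By (6.4),
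$$
\beta^2|\Lambda'|\le C_B\big(sK\nu^{-1}+sh^2\nu^{-2}+\sqrt K\,\nu^{-3/2}\big)\le C_B\,\hat K^{1/2}\nu^{-3/2}.
$$
The last step uses $\nu^{-1/2}\le Cs$, $s^2h^2\le C\hat K$ and $s\hat K^{1/2}\le C_B$.

Now use $\hat K^{1/2}\le\omega(r)s^{-2}$ and split the integral at $b/2$:
$$
\beta^2|\Lambda(b)-\Lambda(r)|\le C_B\,\omega(r)\Big(\frac1r+\frac1{b\sqrt{1-a}}\Big).\tag{6.5}
$$

**Step 2: the current at the endpoints.** Since $\int j=0$, we may subtract $\nabla\psi_s(0)$ to get
$$
\Big|\int j\cdot\nabla\psi_s\Big|\le C_B\sqrt K\,\|\nabla^2\psi_s\|_\infty .
$$
At $s=r$, (6.4) then gives $\beta^2r^{-1}|\int j\cdot\nabla\psi_r|\le C_B\,\omega(r)/r$.

At $s=b$ there are two cases. If $\operatorname{Lip}(\nabla\psi)\le1$, use $\|\nabla^2\psi_b\|_\infty\le C$. If $|\psi|\le1$, use $\|\nabla\psi_b\|_\infty\le C(1-a)^{-1/2}$ directly. In both cases
$$
\frac{\beta^2}b\Big|\int j\cdot\nabla\psi_b\Big|\le\frac{C_B\,\omega(r)}{b\sqrt{1-a}} .
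$$
Since $\int\psi_s\Gamma=\int\psi\Gamma$, the bound (6.5) therefore also holds for
$$
\beta^2\Big|\int\psi\,\big(P_a\rho(b)-\Gamma\big)-\int\psi_r\,\big(\rho(r)-\Gamma\big)\Big| .
$$

**Step 3: the contribution at time $r$.** Put $\alpha=r/\beta\le1/2$ and $g=4\nabla^2U_{1/2}\psi$. By (6.4), $g$ is bounded and Lipschitz, with constants depending only on $d$. Moreover,
$$
\nabla^2\psi_r=\alpha^2U_{2\alpha}g,\qquad\int g\,\Gamma=\int\psi\,\nabla^2\Gamma=:Z_\psi .
$$
The second identity follows from $P_{1/2}\nabla^2\Gamma=\frac14\nabla^2\Gamma$. The formula for $U_{2\alpha}$ now yields
$$
|\alpha^{-2}\nabla^2\psi_r(y)-Z_\psi|\le C\min\{1,\alpha\langle y\rangle\}.
$$
Expand $\psi_r$ to second order at the origin. Since $\rho(r)-\Gamma$ has zero mass and zero first moment,
$$
\Big|\beta^2\int\psi_r\,(\rho(r)-\Gamma)-\frac{r^2}2M(r):Z_\psi\Big|\le C\,T(r,b).
$$
Combining this with Step 2 and taking the supremum over $\psi$ proves (6.3). ∎

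We also need an inequality of Bołbotowski and Bouchitté [BB], which extends Rio's one-dimensional inequality. We include a short proof.

**Lemma 11.** For densities $f_1,f_2$, we have $W_2^2(f_1,f_2)\le4\zeta_2(f_1-f_2)$.

*Proof.* Let $\nabla\varphi$ be the optimal map from $f_1$ to $f_2$. The Moreau envelope
$$
g(z)=\inf_x\big\{\varphi(x)+\tfrac12|z-x|^2\big\}
$$
satisfies $0\le\nabla^2g\le\mathrm{Id}$, and $\nabla g(x+y)=y$ whenever $y=\nabla\varphi(x)$.

Thus $\psi(z)=\frac12|z|^2-\frac12g(2z)$ has a 1-Lipschitz gradient, and $\nabla\psi(\frac{x+y}2)=\frac{x-y}2$ for such pairs. Taylor's formula at the midpoint gives $\psi(x)-\psi(y)\ge\frac14|x-y|^2$. Integrate against $f_1(x)\,dx$. ∎

## 7. End of the proofs

### Proof of (1.4)

By (6.2) we may assume that the solution is centered. For $b\le2$, the bound $\|\rho(b)-\Gamma\|_*\le C_B$ follows from $q\le C_B$.

For $b\ge2$, Proposition 10 with $r=1$ and $a=a_b$ gives
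$$
\|P_{a_b}\rho(b)-\Gamma\|_*\le C_Bb^{-2}.
$$
By (5.6) and (4.3),
$$
\|\rho(b)-P_{a_b}\rho(b)\|_1\le C_Bb^{-2}.
$$
The same bound holds in $\zeta_2$. Indeed, both densities are centered, so it suffices to consider test functions with $\nabla\psi(0)=0$. These satisfy $|U_a\psi-\psi|\le C(1-a)\langle y\rangle^2$.

Hence $\|\rho(b)-\Gamma\|_*\le C_Bb^{-2}$.

Finally, write a 1-Lipschitz function as $\psi=(\psi-\psi*\Gamma)+\psi*\Gamma$. The first part is bounded by $C$, and the second has Hessian bounded by $C$. Kantorovich duality gives $W_1(f_1,f_2)\le C\|f_1-f_2\|_*$. This completes the proof of Theorem 1. ∎

### Proof of Theorem 2

**Step 1: improved decay for centered solutions.** Fix $a\in[1/2,1)$. In (6.3), let $b\to\infty$ and then $r\to\infty$. Since $\omega$ is bounded, (6.1) gives
$$
\Big\|P_a\rho(b)-\Gamma-\frac{a^2}{2b^2}Q:\nabla^2\Gamma\Big\|_*=o(b^{-2}).
$$

For large $b$, let $\Gamma_b$ be the centered Gaussian with covariance $\frac12\mathrm{Id}+a^2b^{-2}Q$. Taylor expansion in the covariance gives
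$$
\Big\|\Gamma_b-\Gamma-\frac{a^2}{2b^2}Q:\nabla^2\Gamma\Big\|_*=O(b^{-4}),\qquad W_2(\Gamma_b,\Gamma)=O(b^{-2}).
$$
Lemma 11, applied to $P_a\rho(b)$ and $\Gamma_b$, therefore shows that $W_2(P_a\rho(b),\Gamma)=o(b^{-1})$.

By Lemma 8 and (4.3),
$$
\limsup_{b\to\infty}\,b\,W_2(\rho(b),\Gamma)\le C\sqrt{B(1-a)} .
$$
Let $a\to1$. Then (4.4) and (5.5) give
$$
\hat E(s)=o(s^{-2}),\qquad\hat K(s)=o(s^{-4}),\qquad\lim_{r\to\infty}\omega(r)=0.\tag{7.1}
$$

**Step 2: the expansion for centered solutions.** By (5.6) and (7.1),
$$
\|\rho(b)-P_{a_b}\rho(b)\|_1=o(b^{-2}).
$$
Apply (6.3) with $a=a_b$. Its right side is at most $C_B\,\omega(r)+C\,T(r,b)$. Letting $b\to\infty$ and then $r\to\infty$, we obtain
$$
\rho(s)=\Gamma+\frac1{2s^2}Q:\nabla^2\Gamma+o(s^{-2})\qquad\text{in }L^1.\tag{7.2}
$$

**Step 3: general solutions.** Since $t=\int_0^se^{r^2}dr$, integration by parts gives
$$
m=\frac p{2s}+\frac p{4s^3}+O(s^{-5}),\qquad m'=p-2sm=-\frac p{2s^2}+O(s^{-4}).
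$$
Thus $Q=Q^c+\frac14p\otimes p$ by (6.2). Apply (7.2) to $\rho^c$, translate by $m$, and expand the translated Gaussian terms:
$$
\rho(s)=\Gamma-\frac{p\cdot\nabla\Gamma}{2s}+\frac{Q:\nabla^2\Gamma}{2s^2}+o(s^{-2})\qquad\text{in }L^1 .
$$
Since $s^2=\ln t+O(\ln\ln t)$, we have $s^{-1}=(\ln t)^{-1/2}+o(1/\ln t)$. Restoring $\lambda$ gives (1.5).

The limits for $H$ and $K$ in (1.7) follow from (6.2), from (7.1) applied to $u^c$, and from the expansions of $m$ and $m'$. The limit for $W_k$ follows from
$$
|m|^2\le W_k^2(\rho,\Gamma)\le W_2^2(\rho,\Gamma)\le H(\rho).\qquad∎
$$

### Proof of Corollary 3

Convergence in $W_1$ implies convergence of the means. The entropy and $L^1$ bounds then follow from Theorem 1 by lower semicontinuity.

For the second moment, choose $\chi\in C_c^\infty$ equal to one near the origin. The functions $|y|^2\chi(y/k)$ have Hessians bounded uniformly in $k$. Use them in the $\zeta_2$ bound of (1.4), and let first $n\to\infty$ and then $k\to\infty$. This gives
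$$
\Big|\int|y|^2\rho_*-\frac d2-|m_*|^2\Big|\le\frac{C_B}{\ell}.
$$
Since $|m_*|^2\le H(\rho_*)\le C_B/\ell$, the result follows. ∎
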